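\documentclass[12pt]{amsart}

\usepackage{amssymb,mathtools,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\DA}{\D_A}
\newcommand{\DB}{\D_B}
\newcommand{\DK}{\D_K}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\jmod}{\mbox{-}\mathbf{Mod}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Differential operators and interpolation]{Lagrange
interpolation makes the differential operators on a monomial
curve a Hopf algebroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

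\begin{abstract}
Kr\"ahmer and Mahaman proved that in characteristic 0, the
differential operators on a numerical semigroup algebra form a
cocommutative and conilpotent left Hopf algebroid, with an
antipode when the semigroup is symmetric. This note gives a short
and elementary proof. A single interpolation formula for
polynomials in one variable produces the coproduct and the inverse
of the Galois map, and reduces the axioms to evaluating operators
on functions. The proof works over every commutative ground ring.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Smooth and singular varieties}
Let $A$ be a commutative algebra and $\DA$ be its ring of
differential operators. A coproduct on $\DA$ is a Leibniz rule
\[
	D(uv)=D_{(1)}(u)\,D_{(2)}(v),\qquad u,v\in A,
\]
in which the factors $D_{(1)},D_{(2)}$ again belong to $\DA$.
Sweedler showed that for smooth $A$, such a rule exists and makes
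$\DA$ a left Hopf algebroid \cite{Sw}. On a singular variety, the
factors obtained on the smooth locus need not preserve $A$, and
one has to ask whether they can be chosen to do so. Mahaman found
that for nodal curves they cannot \cite{Ma}.

\subsection{Monomial curves}
For monomial curves the answer is positive. When $k$ is a field of
characteristic 0, the following is the main theorem of Kr\"ahmer
and Mahaman \cite[Theorem~1.1]{KM}.

\begin{theorem}\label{main}
Let $k$ be a commutative ring, $\A\subseteq\N$ be a numerical
semigroup, and $A=k[\A]$. There is exactly one bialgebroid
structure on the $A$-ring $\DA$ with counit $D\mapsto D(1)$. It is
cocommutative and conilpotent, and it is a left Hopf algebroid
structure. For symmetric $\A$ it has an involutive antipode, so
that $\DA$ is a full Hopf algebroid.
\end{theorem}

Our aim is to prove this directly from the definitions.

\subsection{Interpolation}
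The proof rests on one notion.

\begin{definition}
A finite family of pairs $(a_i,E_i)\in A\times\DA$ is an
\emph{interpolating family of order $n$} if
\begin{align}
	\sum_i D(ua_i)\,E_i(v)&=D(uv),\label{one}\\
	\sum_i a_i\,D\bigl(uE_i(v)\bigr)&=D(u)\,v\label{two}
\end{align}
for all $u,v\in A$ and all $D\in\DA$ of order at most $n$.
\end{definition}

\begin{theorem}\label{criterion}
Suppose that a commutative algebra $A$ has interpolating families
of all orders. Then $\DA$ has a unique bialgebroid structure with
counit $D\mapsto D(1)$, and this makes it a cocommutative and
conilpotent left Hopf algebroid. If the order of $D$ is at most
that of the family $(a_i,E_i)$, the coproduct and the translation
map are
\[
	\Delta(D)=\sum_i Da_i\otimes_A E_i,\qquad
	\tau(D)=\sum_i a_iD\otimes_A E_i.
\]
\end{theorem}

On a monomial curve, \eqref{one} and \eqref{two} are both
instances of a formula $f=\sum_a f(a)e_a$ for polynomials of
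degree at most $n$. The usual Lagrange polynomials $e_a$ give
operators that may send finitely many monomials out of $A$. A
second Lagrange interpolation corrects these finitely many values
(Lemma~\ref{key}).

\subsection{The cusp}\label{introcusp}
Take $A=k[t^2,t^3]$ over a field of characteristic 0, and put
$\theta=t\frac{\mathrm d}{\mathrm dt}$. The functions
$1,t^2,t^3,t^4$ and the operators
\begin{align*}
	E_0&=\tfrac1{24}(\theta-1)(\theta-2)(\theta-3)(\theta-4),\\
	E_2&=-\tfrac14\,t^{-2}\,\theta(\theta-3)^2(\theta-4),\\
	E_3&=\tfrac13\,t^{-3}\,\theta(\theta-2)(\theta-4)^2,\\
	E_4&=-\tfrac18\,t^{-4}\,\theta(\theta-2)(\theta-3)(\theta-5)
\end{align*}
form an interpolating family of order 2 (Section~\ref{cusp}). So
every $D\in\DA$ of order at most 2 has the coproduct
\[
	\Delta(D)=D\otimes_A E_0+Dt^2\otimes_A E_2
	+Dt^3\otimes_A E_3+Dt^4\otimes_A E_4.
\]

\subsection{Earlier work}
The proof in \cite{KM} starts from the Hopf algebroid of
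differential operators on $k[t,t^{-1}]$, obtained as the
enveloping algebra of a Lie--Rinehart algebra. It develops a
descent theorem for locally projective modules
\cite[Section~5]{KM}, checks its base change hypothesis using
\'etale extensions and generalised principal parts
\cite[Section~6]{KM}, and establishes local projectivity by an
inductive construction of idempotents \cite[Section~7.4]{KM}. The
antipode is deduced from theorems of Kunz \cite{Ku} and
Quinlan-Gallego \cite{QG} on Gorenstein rings. A second route to
the bialgebroid structure, through the work of Ben-Zvi and Nevins
\cite{BN} and hence through Grothendieck duality, is sketched in
\cite[Section~4.8]{KM}. We know of no other proof. None of these
results is used here; in particular, the general descent theorem
is bypassed rather than reproved.

Several of our ingredients do have precedents. Characterising the
coproduct by the Leibniz rule goes back to \cite{Sw}. The case
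$u=1$ of \eqref{one} is a form of the local projectivity used in
\cite{KM,Ma}, and Lemma~\ref{values} is the standard dual basis
argument from that theory, see \cite{ZH} and
\cite[Section~5.1]{KM}. Our formula for $\tau$ is close to a
computation in \cite[Section~5.5]{KM}. In Lemma~\ref{key}, two
interpolation operators $\alpha,\beta$ are combined into
$\alpha+\beta-\beta\alpha$; this is the Boolean sum of
approximation theory \cite{Go}, and it also drives the induction
in \cite[Section~5.1]{KM}. Lemma~\ref{symbols} is well known in
characteristic 0 \cite{Pe,Er}, the formula for the antipode
appears in \cite[Section~7.5]{KM}, and the cusp in characteristic
2 is treated in a remark in \cite[Section~7.7]{KM}.

What is new is that one family, written down in closed form,
serves all operators of a given order at once, and that the two
identities it satisfies give the left Hopf algebroid without any
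descent.

\subsection{Structure of the paper}
Section~\ref{defs} only fixes definitions.
Theorem~\ref{criterion} is proved in Section~\ref{general}, and
Theorem~\ref{main} in Sections~\ref{polys}--\ref{mainsec}. The
last two subsections are supplements: they recover the corings and
monoidal Morita equivalences of \cite[Section~7.5]{KM}, and verify
the example above.

\subsection{Conventions}
The ground ring $k$ is commutative, and algebras are unital and
associative over $k$. Elements of $A$ are identified with
multiplication operators, so $Da$ is a composition of operators
while $D(a)$ is an element of $A$. Section numbers in \cite{KM}
refer to its arXiv version.

\section{Differential operators and Hopf algebroids}\label{defs}
This section states the definitions involved in
Theorem~\ref{main}. They are those of \cite[Sections~2 and~4]{KM},
specialised to the ring $H=\DA$ of a commutative algebra $A$.

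\subsection{Differential operators}
The operators of \emph{order at most $n$} are defined by
$\DA^{-1}=0$ and
\[
	\DA^n=\{D\in\End_k(A)\mid [D,a]\in\DA^{n-1}
	\text{ for all }a\in A\}.
\]
Their union $H=\DA$ is a ring containing $\DA^0=A$. We view $H$ as
an $A$-module by left multiplication, and write $\bar H$ when $A$
acts by right multiplication. Thus $ag\otimes_A h=g\otimes_A ah$
in $H\otimes_A H$, and $ga\otimes_A h=g\otimes_A ah$ in
$\bar H\otimes_A H$. The map $\varepsilon(D)=D(1)$ splits the
$A$-module $H$ as $A\oplus\ker\varepsilon$.

\subsection{Bialgebroids}
A \emph{bialgebroid} structure on $H$ is a coassociative
$A$-linear map $\Delta\colon H\to H\otimes_A H$,
$h\mapsto h_{(1)}\otimes_A h_{(2)}$, with counit $\varepsilon$,
such that $\Delta(1)=1\otimes_A1$ and
\begin{align}
	h_{(1)}a\otimes_A h_{(2)}&=h_{(1)}\otimes_A h_{(2)}a,
	\label{takeuchi}\\
	\Delta(gh)&=g_{(1)}h_{(1)}\otimes_A g_{(2)}h_{(2)}
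	\label{mult}
\end{align}
for $a\in A$ and $g,h\in H$. The first condition makes the right
hand side of the second well defined. The structure is
\emph{cocommutative} if $\Delta(h)=h_{(2)}\otimes_A h_{(1)}$ for
all $h$. For $h\in\ker\varepsilon$, put
\[
	\bar\Delta(h)=\Delta(h)-h\otimes_A1-1\otimes_A h
	\in\ker\varepsilon\otimes_A\ker\varepsilon,
\]
and let $\bar\Delta^0=\id$ and
$\bar\Delta^n=(\bar\Delta^{n-1}\otimes_A\id)\circ\bar\Delta$. One
calls $H$ \emph{conilpotent} if each $h\in\ker\varepsilon$ is
killed by some $\bar\Delta^n$.

\subsection{Hopf algebroids}
The bialgebroid $H$ is a \emph{left Hopf algebroid} \cite{Sc} if
the \emph{Galois map}
\[
	\delta\colon\bar H\otimes_A H\to H\otimes_A H,\qquad
	g\otimes_A h\mapsto g_{(1)}\otimes_A g_{(2)}h
\]
is bijective. Its \emph{translation map} is then
$\tau(h)=\delta^{-1}(h\otimes_A1)$.

An \emph{antipode} is an algebra isomorphism $S\colon H\to H^\op$
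that fixes $A$ pointwise and for which the endomorphisms
\begin{align*}
	\gamma(g\otimes_A h)&=S(g)_{(2)}\otimes_A S(g)_{(1)}h,\\
	\bar\gamma(g\otimes_A h)&=
	S^{-1}(g)_{(1)}\otimes_A S^{-1}(g)_{(2)}h
\end{align*}
of $H\otimes_A H$ are mutually inverse. A bialgebroid with an
antipode is a \emph{full Hopf algebroid} \cite{BS}.

\section{Hopf algebroids from interpolation}\label{general}
Here we prove Theorem~\ref{criterion}, which is the union of
Propositions~\ref{bialg}--\ref{galois}. Throughout, $A$ has
interpolating families of all orders and $H=\DA$. We first show
that tensors are determined by their values on functions, and then
check each axiom on values.

\subsection{Values of tensors}
Let $M$ be an $A$-module. The \emph{value} of
$z=\sum_j m_j\otimes_A D_j\in M\otimes_A H$ at $v\in A$ is
$z(v)=\sum_j D_j(v)m_j\in M$.

\begin{lemma}\label{values}
If $z(v)=0$ for all $v\in A$, then $z=0$.
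\end{lemma}
\begin{proof}
Choose an interpolating family whose order bounds those of the
$D_j$. For $u=1$, \eqref{one} reads $D_j=\sum_i D_j(a_i)E_i$.
Hence $z=\sum_i z(a_i)\otimes_A E_i$.
\end{proof}

By induction on $r$, an element of $H^{\otimes_A r}$ is therefore
determined by its values on $A^r$, which are given by
\[
	(h_1\otimes_A\cdots\otimes_A h_r)(u_1,\ldots,u_r)
	=h_1(u_1)\cdots h_r(u_r).
\]

\subsection{The coproduct}
For $D\in\DA^n$ and an interpolating family of order $n$, put
$\Delta(D)=\sum_i Da_i\otimes_A E_i$. Then \eqref{one} says
\begin{equation}\label{leibniz}
	\Delta(D)(u,v)=D(uv).
\end{equation}
As these values determine $\Delta(D)$, the map $\Delta$ is
independent of all choices, is $A$-linear, and sends $1$ to
$1\otimes_A1$.

\begin{proposition}\label{bialg}
The map $\Delta$ is the only bialgebroid structure on $H$, and it
is cocommutative.
\end{proposition}
\begin{proof}
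Setting $u=1$ or $v=1$ in \eqref{leibniz} gives counitality, and
$D(uv)=D(vu)$ gives cocommutativity. Both iterated coproducts of
$D$ have the value $D(uvw)$ at $(u,v,w)$. Both sides of
\eqref{takeuchi} have the value $h(auv)$ at $(u,v)$. The right
hand side of \eqref{mult} has the value
\[
	g_{(1)}\bigl(h_{(1)}(u)\bigr)\,g_{(2)}\bigl(h_{(2)}(v)\bigr)
	=g\bigl(h_{(1)}(u)\,h_{(2)}(v)\bigr)=g\bigl(h(uv)\bigr),
\]
as does the left hand side.

Conversely, any bialgebroid structure sends $uv\in A$ to
$u\otimes_A v$, and hence $Duv$ to $D_{(1)}u\otimes_A D_{(2)}v$.
Applying $\varepsilon\otimes_A\varepsilon$ shows that it satisfies
\eqref{leibniz}, so it equals $\Delta$.
\end{proof}

\subsection{Conilpotency}

\begin{proposition}\label{conil}
If $D\in\DA^n\cap\ker\varepsilon$, then $\bar\Delta^n(D)=0$.
\end{proposition}
\begin{proof}
For $n=0$ we have $D=0$. For $n\ge1$ and $v\in A$,
\eqref{leibniz} gives
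\[
	\bar\Delta(D)(v)=Dv-vD-D(v)\in\DA^{n-1}\cap\ker\varepsilon.
\]
By induction,
$\bar\Delta^n(D)(v)=\bar\Delta^{n-1}\bigl(\bar\Delta(D)(v)\bigr)=0$.
Since $\ker\varepsilon$ is a direct summand of $H$,
Lemma~\ref{values} with $M=(\ker\varepsilon)^{\otimes_A n}$ yields
the claim.
\end{proof}

\subsection{The Galois map}

\begin{proposition}\label{galois}
The map $\delta$ is bijective. For $D\in\DA^n$ and an
interpolating family of order $n$, we have
$\tau(D)=\sum_i a_iD\otimes_A E_i$.
\end{proposition}
\begin{proof}
By \eqref{leibniz}, $\delta(g\otimes_A h)(u,v)=g(uh(v))$. So for
any $z\in\bar H\otimes_A H$, the operator $z(v)\in\bar H$ sends
$u$ to $\delta(z)(u,v)$. Lemma~\ref{values} with $M=\bar H$ now
shows that $\delta$ is injective. By \eqref{two},
\[
	\delta\Bigl(\sum_i a_iD\otimes_A E_ih\Bigr)(u,v)
	=\sum_i a_iD\bigl(uE_i(h(v))\bigr)=D(u)h(v).
\]
These are the values of $D\otimes_A h$, so $\delta$ is surjective
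and $\tau$ is as stated.
\end{proof}

\section{Application to monomial curves}\label{curves}
We now describe the differential operators on a monomial curve by
polynomials, construct interpolating families, and obtain the
antipode as an adjoint.

Let $\A$ be a \emph{numerical semigroup}, that is, a submonoid of
$(\N,+)$ with finite complement, or equivalently one whose
generators have greatest common divisor 1. Fix $c\ge1$ such that
$\A$ contains all integers $\ge c$, and let
\[
	A=\operatorname{span}_k\{t^a\mid a\in\A\}
	\subseteq K=k[t,t^{-1}].
\]

\subsection{Polynomials and operators}\label{polys}
Let $T$ be the shift $(Tf)(x)=f(x+1)$. A function $f$ from $\Z$ to
a $k$-module will be called a \emph{polynomial of degree at most
$n$} if $(T-1)^{n+1}f=0$. Over a field of characteristic 0, this
is the usual notion. The condition is preserved by the
substitutions $x\mapsto r\pm x$, $r\in\Z$. It is a recursion whose
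outer coefficients are $\pm1$, so Lagrange interpolation holds in
the following form: \emph{any values at $n+1$ consecutive integers
are taken by exactly one polynomial of degree at most $n$.}

For a polynomial $f\colon\Z\to k$, let $f(\theta)$ be the operator
$t^x\mapsto f(x)t^x$ on $K$.

\begin{lemma}\label{symbols}
For all $n\ge0$, we have:
\begin{enumerate}
\item $\DK^n$ is spanned over $k$ by the $t^df(\theta)$ with
$d\in\Z$ and $\deg f\le n$.
\item Restriction is a bijection
$\{D\in\DK^n\mid D(A)\subseteq A\}\to\DA^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal S$ be $\Z$ or $\A$, and encode a linear
endomorphism $D$ of $k[\mathcal S]$ by the function
$\varphi\colon\mathcal S\to K$, $\varphi(x)=t^{-x}D(t^x)$. Then
$[D,t^b]$ is encoded by $t^b(T^b-1)\varphi$. So $D$ has order at
most $n$ if and only if
\begin{equation}\label{differences}
	(T^{b_0}-1)\cdots(T^{b_n}-1)\varphi=0
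	\quad\text{for all }b_0,\ldots,b_n\in\mathcal S.
\end{equation}

(1): As $T-1$ divides each $T^b-1$, for $\mathcal S=\Z$ this says
that $\varphi$ is a polynomial of degree at most $n$. Write
$\varphi=\sum_d t^df_d$. Almost all $f_d$ vanish at $0,\ldots,n$,
and hence are zero.

(2): We must show that for $\mathcal S=\A$, a solution of
\eqref{differences} extends uniquely to a polynomial of degree at
most $n$. Since $T^{c+1}-T^c=(T^{c+1}-1)-(T^c-1)$, we have
$(T^{c+1}-T^c)^{n+1}\varphi=0$. So $(T-1)^{n+1}\varphi$ vanishes
at all large integers, and there $\varphi$ agrees with a unique
polynomial $p$ of degree at most $n$. The function
$\psi=\varphi-p|_\A$ has finite support and satisfies
$(T^c-1)^{n+1}\psi=0$. At a largest point $x$ of the support, this
would read $\pm\psi(x)=0$. Hence $\psi=0$.
\end{proof}

From now on, we regard $\DA$ as a subring of $\DK$.

\subsection{Interpolating families}
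Fix $n\ge0$, and put
\[
	N=2c+n,\qquad J=\{a\in\A\mid a<N\}.
\]

\begin{lemma}\label{key}
There are polynomials $e_a\colon\Z\to k$, $a\in J$, such that
\begin{enumerate}
\item $f=\sum_{a\in J}f(a)e_a$ for all $f$ of degree at most $n$,
and
\item $E_a\coloneqq t^{-a}e_a(\theta)$ maps $A$ into
$k+t^ck[t]\subseteq A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda_c,\ldots,\lambda_{c+n}$ be the Lagrange polynomials
for the nodes $c,\ldots,c+n$, which lie in $J$, and let
$\lambda_a=0$ for the other $a\in J$. For $a\in J$, let $\mu_a$ be
a polynomial that is $1$ at $a$ and $0$ at all other integers in
$[0,N+c]$. Define
\[
	\nu_a=\lambda_a-\sum_{b\in J}\lambda_a(b)\mu_b,\qquad
	e_a=\mu_a+\nu_a.
\]

(1): From $\sum_a f(a)\lambda_a=f$ we get
$\sum_a f(a)\nu_a=f-\sum_b f(b)\mu_b$.

(2): Let $x\in\A$, so that
$E_a(t^x)=(\mu_a(x)+\nu_a(x))t^{x-a}$. If $\mu_a(x)\ne0$, then
$x=a$ or $x>N+c>a+c$. If $\nu_a(x)\ne0$, then $a\le c+n$, and
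$x\ge N$ because $\nu_a$ vanishes on $J$; hence $x-a\ge c$.
\end{proof}

\begin{proposition}\label{family}
The pairs $(t^a,E_a)$, $a\in J$, form an interpolating family of
order $n$. In fact, they satisfy \eqref{one} and \eqref{two} for
all $D\in\DK^n$ and $u,v\in K$.
\end{proposition}
\begin{proof}
We have $E_a\in\DA$ by Lemma~\ref{key}(2). By linearity and
Lemma~\ref{symbols}, we may take $u=t^x$, $v=t^y$, and
$D=t^df(\theta)$ with $\deg f\le n$. After cancelling $t^{d+x+y}$,
the two identities become
\[
	\sum_a f(x+a)e_a(y)=f(x+y),\qquad
	\sum_a f(x+y-a)e_a(y)=f(x).
\]
This is Lemma~\ref{key}(1) for the polynomials $s\mapsto f(x+s)$
and $s\mapsto f(x+y-s)$, evaluated at $s=y$.
\end{proof}

\subsection{Main result}\label{mainsec}
Let $F$ be the largest integer not in $\A$. The semigroup is
\emph{symmetric} if $F-x\in\A$ for all $x\in\N\setminus\A$. This
condition is automatic for $x<0$, and $x$ and $F-x$ never both lie
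in $\A$. So symmetry means
\begin{equation}\label{symmetric}
	x\in\A\iff F-x\notin\A\qquad\text{for all }x\in\Z.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{family} and Theorem~\ref{criterion} give
everything except the antipode. So assume that $\A$ is symmetric.

For $u,v\in K$, let $\langle u,v\rangle$ be the coefficient of
$t^F$ in $uv$. This symmetric bilinear form is nondegenerate, and
\eqref{symmetric} says that $A^\perp=A$. Every $D\in\DK$ has an
adjoint $S(D)\in\DK$, given by
\[
	S\bigl(t^df(\theta)\bigr)=t^df(F-d-\theta).
\]
Taking adjoints is an involutive antiautomorphism that fixes $K$
pointwise. If $D$ preserves $A$, then $S(D)$ preserves
$A^\perp=A$. So $S$ restricts to $H=\DA$.

As $S=S^{-1}$ and $\Delta$ is cocommutative, $\bar\gamma=\gamma$,
and it remains to show $\gamma^2=\id$. Elements of $H\otimes_A H$
can be evaluated at all $(u,v)\in K^2$, and \eqref{leibniz} still
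holds there by Proposition~\ref{family}. For $z=g\otimes_A h$ and
$u,v,w\in K$, we thus have
\begin{align*}
	\bigl\langle\gamma(z)(u,v),w\bigr\rangle
	&=\bigl\langle S(g)(uh(v)),w\bigr\rangle\\
	&=\bigl\langle uh(v),g(w)\bigr\rangle
	=\bigl\langle z(w,v),u\bigr\rangle.
\end{align*}
By linearity, the outer terms agree for all $z$. In other words,
$\gamma$ interchanges $u$ and $w$. Hence $\gamma^2(z)$ and $z$
have the same values, and are equal by Lemma~\ref{values}.
\end{proof}

\subsection{Corings and Morita equivalence}
The same formulas give the version of Theorem~\ref{main} for two
semigroups from \cite[Section~7.5]{KM}. In characteristic 0, the
underlying Morita equivalence is due to Smith and Stafford
\cite{SS} and to Muhasky \cite{Mu}.

Let $\B$ be a second numerical semigroup, $B=k[\B]$, and
\[
	P=\{D\in\DK\mid D(B)\subseteq A\},\qquad
	Q=\{D\in\DK\mid D(A)\subseteq B\}.
\]
A \emph{$B|A$-coring} structure on $P$ is an $A$-coalgebra
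structure with
\[
	\Delta(Db)=D_{(1)}b\otimes_A D_{(2)}
	=D_{(1)}\otimes_A D_{(2)}b\qquad\text{for all }b\in B.
\]
The category $\DA\jmod$ is monoidal with unit $A$, where $\DA$
acts on a tensor product over $A$ through $\Delta$.

\begin{theorem}
With this notation, we have:
\begin{enumerate}
\item $P$ is a $B|A$-coring with counit $D\mapsto D(1)$ and
coproduct determined by \eqref{leibniz} for $u,v\in B$.
\item $P\otimes_{\DB}-\colon\DB\jmod\to\DA\jmod$ is a monoidal
equivalence.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $c$ large enough for both $\A$ and $\B$.

(1): The operators $E_b$ that Lemma~\ref{key} provides for $\B$
lie in $P$. By Proposition~\ref{family}, the proof of
Lemma~\ref{values} applies to $M\otimes_A P$ and values at
$v\in B$, and $\Delta(D)=\sum_b Dt^b\otimes_A E_b$ is an element
of $P\otimes_A P$ satisfying \eqref{leibniz}. Comparing values as
in Proposition~\ref{bialg} gives the coring axioms. The same
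applies to $Q$, and the comparison also gives \eqref{mult} for all
composable $g,h$ taken from $\DA,\DB,P,Q$.

(2): Take $J$ and $\mu_a$ as in Lemma~\ref{key} for $\A$ and
$n=0$, and put $R=1-\sum_{a\in J}\mu_a(\theta)^2$. Then $R$ kills
$t^a$ for $a\in J$, so $R(A)\subseteq t^{2c}k[t]$. In
\[
	1=\sum_{a\in J}\bigl(\mu_a(\theta)t^a\bigr)
	\bigl(t^{-a}\mu_a(\theta)\bigr)+t^c\,(t^{-c}R),
\]
each left factor maps $k[t]$ into $A$, and each right factor maps
$A$ into $k+t^ck[t]$. Thus $PQ=\DA$, and symmetrically $QP=\DB$.
Surjective pairings in a Morita context are bijective
\cite[Section~3.12]{Ja}. So composition of operators makes
$\Phi=P\otimes_{\DB}-$ and $\Psi=Q\otimes_{\DA}-$ mutually inverse
equivalences.

For $\DB$-modules $X,Y$, define
\begin{align*}
	\xi_{X,Y}\colon\Phi(X\otimes_B Y)&\to\Phi X\otimes_A\Phi Y,\\
	p\otimes(x\otimes y)&\mapsto
	(p_{(1)}\otimes x)\otimes(p_{(2)}\otimes y),
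\end{align*}
and $\xi_0\colon\Phi B\to A$, $p\otimes b\mapsto p(b)$. These
maps are well defined and $\DA$-linear by (1) and \eqref{mult},
and coherent by coassociativity and counitality. Let $\zeta$
denote the corresponding maps for $\Psi$. By \eqref{mult}, the
composites
\[
	\zeta_{\Phi X,\Phi Y}\circ\Psi(\xi_{X,Y}),\qquad
	\xi_{\Psi X',\Psi Y'}\circ\Phi(\zeta_{X',Y'})
\]
become identities under $\Psi\Phi\cong\id$ and $\Phi\Psi\cong\id$.
The first shows that $\xi_{X,Y}$ is injective. The second shows
that it is surjective, since every $\DB$-module is isomorphic to
some $\Psi X'$. The same argument applies to $\xi_0$.
\end{proof}

\subsection{The example $2\N+3\N$}\label{cusp}
Let $k$ be a field of characteristic 0, and write the operators of
Section~\ref{introcusp} as $E_a=t^{-a}e_a(\theta)$. They are
smaller than those produced by Lemma~\ref{key}. They preserve
$k[t^2,t^3]$, because $e_2$, $e_3$, $e_4$ vanish on $\{0,3\}$,
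$\{0,2,4\}$, $\{0,2,3,5\}$, respectively. For $\deg f\le2$, both
sides of $f=\sum_a f(a)e_a$ have degree at most 4. They visibly
agree at $0,2,3,4$, and they agree at $1$ since
$f(1)=3f(2)-3f(3)+f(4)$. So they are equal, and the proof of
Proposition~\ref{family} applies.

Other expressions for the coproduct can be checked on values. For
instance, with $L_{-2}=t^{-2}\theta(\theta-3)$ and
$L_{-3}=t^{-3}\theta(\theta-2)(\theta-4)$, the formula
\[
	\bar\Delta(L_{-2})=2\theta\otimes_A(\theta-1)L_{-2}
	-2t\theta\otimes_A L_{-3}
\]
from \cite[Theorem~1.2]{KM} becomes, at $(t^x,t^y)$, the identity
\[
	2xy=2xy(y-3)^2-2xy(y-2)(y-4).
\]

\end{document}
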